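\documentclass[preprint,aps,amsmath]{revtex4-2}
\begin{document}
\title{On the number and exact position of resonances in three neutrino oscillations in matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate in closed form all resonances of three neutrinos in matter, for arbitrary masses, mixing angles and CP phase. The stationary points of the three differences of squared matter eigenvalues are given by a single quartic, the Stoner--Wohlfarth equation of magnetism. Two resonances exist if and only if two combinations of vacuum parameters lie inside an astroid. Otherwise there is one resonance or none. We also classify the extrema of the mixing angles in matter. The second peak reported by Aquino, Bellandi and Guzzo lies exactly at a \emph{maximum} of an eigenvalue difference, and we give the necessary and sufficient condition for it to appear. For $N$ neutrinos with a potential acting on one flavor, the generic number of stationary points lies between $N-1$ and $(N-1)^2$, and both bounds are attained.
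\end{abstract}
\maketitle

\section{Introduction}

Flavor conversion in a medium is usually analysed by first finding its resonances. For two families \cite{W,MS}, with vacuum angle $\theta$ and $\Delta=m_2^2-m_1^2$, one has
\begin{equation}
\tilde m_2^2-\tilde m_1^2=\sqrt{(A-\Delta\cos2\theta)^2+\Delta^2\sin^22\theta},\qquad
\sin2\tilde\theta=\frac{\Delta\sin2\theta}{\tilde m_2^2-\tilde m_1^2}.
\end{equation}
Here $A=2\sqrt2G_FN_eE$ for neutrinos, and $A$ has the opposite sign for antineutrinos. On the real $A$ axis there is always exactly one resonance, at $A=\Delta\cos2\theta$. At that point the eigenvalue difference is smallest, the mixing is maximal, and the diagonal elements of the evolution matrix cross, giving a stationary phase.

For three families the eigenvalues and mixing angles are also known exactly \cite{Barger,ZS,ABG,OS}. Aquino, Bellandi and Guzzo \cite{ABG} used such expressions to show that the three criteria no longer agree. In a plotted example they found a second peak of the 1--2 mixing, far from both resonances, and they proposed to define a resonance by a minimum of an eigenvalue difference. They did not determine how many such minima there are, where they lie, or when the extra peak occurs.

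Later work has given differential equations in $A$ for the matter parameters \cite{CK,XZZ}, their limits in dense matter \cite{XZ}, and accurate approximations based on successive rotations \cite{DMP,CL}. The discriminant of the characteristic equation has been used to estimate resonance conditions \cite{disc}, and it is a quartic polynomial in $A$ \cite{DP}. The work closest to the present one is by Parke \cite{Parke}. He factorized the discriminant exactly and showed that the minima of its factors are \emph{not} the resonances. He obtained the resonances themselves numerically, and as series in $\sin^2\theta_{13}$ and the ratio of the mass splittings. We know of no exact expression for their positions and no criterion for their existence.

In this paper we obtain both, without assuming any hierarchy or small angle. We follow Ref.~\cite{ABG} in calling a local minimum of the difference of two adjacent eigenvalues a \emph{resonance}, and we let $A$ run over the whole real axis. The method is to write the difference of two eigenvalues as a function of the third one, which avoids solving the cubic equation. The same variable then gives the full behavior of the mixing angles. Finally we count the stationary points for any number of families.

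\section{ANALYTICAL SOLUTION}

The evolution matrix, multiplied by $2E$, is
\begin{equation}
{\cal M}=U\,{\rm diag}(m_1^2,m_2^2,m_3^2)\,U^\dagger+{\rm diag}(A,0,0),\qquad
U=e^{i\psi\Lambda_7}\Gamma e^{i\phi\Lambda_5}e^{i\omega\Lambda_2}.
\end{equation}
The $\Lambda_i$ are Gell-Mann matrices, $\Gamma$ is a diagonal matrix containing the CP phase, and $(\omega,\phi,\psi)=(\theta_{12},\theta_{13},\theta_{23})$. We assume only that the masses are distinct and that no $U_{ei}$ vanishes. States are labelled by increasing mass, which for an inverted spectrum is a relabelling of the usual convention.

The factor $e^{i\psi\Lambda_7}\Gamma$ commutes with the potential. Removing it, and subtracting a multiple of the unit matrix, leaves
\begin{equation}\label{M}
\begin{pmatrix}
A+\Delta_e s_\phi^2& k c_\phi&\Delta_e s_\phi c_\phi\\
k c_\phi&\Delta\cos2\omega&-k s_\phi\\
\Delta_e s_\phi c_\phi&-k s_\phi&\Delta_e c_\phi^2
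\end{pmatrix},
\end{equation}
where $s_\phi=\sin\phi$, $c_\phi=\cos\phi$, $k=\frac12\Delta\sin2\omega$ and $\Delta_e=m_3^2-m_1^2\cos^2\omega-m_2^2\sin^2\omega$. Let $C$ be the lower $2\times2$ block, with eigenvectors $f_1,f_2$ in order of increasing eigenvalue. The splitting of its eigenvalues is
\begin{equation}
d=\sqrt{D^2+4k^2s_\phi^2},\qquad D=\Delta_ec_\phi^2-\Delta\cos2\omega .
\end{equation}
In the basis $(\nu_e,f_1,f_2)$, after a further shift and in units of $d$, the matrix is
\begin{equation}\label{arrow}
\begin{pmatrix}\alpha&\sqrt{b_1}&\sqrt{b_2}\\ \sqrt{b_1}&-\frac12&0\\ \sqrt{b_2}&0&\frac12\end{pmatrix},\qquad
\alpha=\frac{A-A_0}{d},\qquad
A_0=\frac{\Delta\cos2\omega+\Delta_ec_\phi^2}{2}-\Delta_es_\phi^2 .
\end{equation}
Here $d,b_1,b_2>0$, since otherwise a vacuum eigenstate would be orthogonal to $\nu_e$. Conversely, every pair $b_1,b_2>0$ arises from some vacuum parameters. We shall use
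\begin{equation}
\xi=b_1-b_2,\qquad \eta=2\sqrt{b_1b_2},\qquad B=b_1+b_2=\sqrt{\xi^2+\eta^2}.
\end{equation}
With ${\bf h}=(kc_\phi,\Delta_es_\phi c_\phi)^T$ we have $d^2B={\bf h}^T{\bf h}$ and $d^3\xi={\bf h}^T({\rm Tr}\,C-2C){\bf h}$, that is,
\begin{equation}\label{Bxi}
B=\frac{c_\phi^2\,(k^2+\Delta_e^2s_\phi^2)}{d^2},\qquad
\xi=\frac{c_\phi^2\,[D(k^2-\Delta_e^2s_\phi^2)+4k^2\Delta_es_\phi^2]}{d^3}.
\end{equation}

The characteristic polynomial of (\ref{arrow}) has the standard secular form \cite{Golub}
\begin{equation}\label{F}
p(x)=\left(x^2-\tfrac14\right)[F(x)-\alpha],\qquad
F(x)=x-\frac{b_1}{x+\frac12}-\frac{b_2}{x-\frac12}.
\end{equation}
The function $F$ increases from $-\infty$ to $+\infty$ on each of its three branches. Hence the eigenvalues satisfy $x_1<-\frac12<x_2<\frac12<x_3$, and $\tilde m_i^2-\tilde m_j^2=d\,(x_i-x_j)$. The eigenvectors are proportional to $\big(1,\sqrt{b_1}/(x_i+\frac12),\sqrt{b_2}/(x_i-\frac12)\big)$, so that
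\begin{equation}\label{w}
w_i\equiv|\tilde U_{ei}|^2=\frac1{F'(x_i)}=\frac{dx_i}{d\alpha}.
\end{equation}
This gives the known fact \cite{XZZ,Parke} that $x_i-x_j$ is stationary exactly when $w_i=w_j$.

Now let $x$ be any one of the eigenvalues, and let $y$ and $g>0$ be the sum and the difference of the other two. Define
\begin{equation}
\rho=\frac{x-\frac12}{x+\frac12},\qquad S=b_1\rho+\frac{b_2}{\rho},
\end{equation}
so that $1/(x+\frac12)=1-\rho$ and $1/(x-\frac12)=1/\rho-1$. The trace of (\ref{arrow}) and Eq.~(\ref{F}) give
\begin{equation}\label{y}
y=\alpha-x=-(1-\rho)\Big(b_1+\frac{b_2}\rho\Big)=b_1\rho-\frac{b_2}{\rho}-\xi,\qquad
F'(x)=1+\frac{S}{x^2-\frac14}.
\end{equation}
Write $p(\lambda)=(\lambda-x)(\lambda^2-y\lambda+P)$. From $p(-\frac12)=b_1$ and $p(\frac12)=-b_2$ we obtain
\[
\tfrac14+\tfrac y2+P=-b_1(1-\rho),\qquad \tfrac14-\tfrac y2+P=b_2(1/\rho-1).
\]
The sum of these equations is $\frac12+2P=S-B$. Since $g^2=y^2-4P$,
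\begin{equation}\label{gap}
g^2=y^2+1+2B-2S .
\end{equation}

We next introduce an angle $\vartheta$ by $\rho=\sqrt{b_2/b_1}\,\tan(\frac\pi4+\frac\vartheta2)$. Then
\begin{equation}
S=\frac{\eta}{\cos\vartheta},\qquad y=\eta\tan\vartheta-\xi .
\end{equation}
The value $\rho=1$ corresponds to $\vartheta_0=\arctan(\xi/\eta)$. As $A$ increases over the real axis, $\vartheta$ increases with positive derivative over
\begin{equation}
\begin{array}{lll}
(-\frac\pi2,\vartheta_0)&\mbox{for }x=x_3,&g=x_2-x_1,\\
(\vartheta_0,\frac\pi2)&\mbox{for }x=x_1,&g=x_3-x_2,\\
(\frac\pi2,\frac{3\pi}2)&\mbox{for }x=x_2,&g=x_3-x_1 .
\end{array}
\end{equation}
The three eigenvalue differences are thus three arcs of one function of $\vartheta$, whose derivative is
\begin{equation}\label{f}
\frac{dg^2}{d\vartheta}=\frac{2\eta}{\cos^2\vartheta}\,f(\vartheta),\qquad
f(\vartheta)=\eta\tan\vartheta-\sin\vartheta-\xi .
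\end{equation}
The equation $f=0$ is the equilibrium condition of a Stoner--Wohlfarth particle in a magnetic field with components $(-\eta,-\xi)$ \cite{SW}. The astroid that appears below is well known in that problem. Here we must also find the arc on which each zero lies.

We have $f'=(\eta-\cos^3\vartheta)/\cos^2\vartheta$ and $f''=\sin\vartheta\,(1+2\eta/\cos^3\vartheta)$. On $(\frac\pi2,\frac{3\pi}2)$, $f$ increases from $-\infty$ to $+\infty$ and has one simple zero.

For the other two arcs, take first $\xi>0$, so that $\vartheta_0>0$. On $[0,\frac\pi2)$ the function $f$ is convex and tends to $+\infty$, while $f(0)=-\xi$ and $f(\vartheta_0)=-\xi/B$ are negative. It therefore has one simple zero there, and this zero lies beyond $\vartheta_0$. On $(-\frac\pi2,0]$ the function is concave, starts at $-\infty$ and ends at $-\xi$. If $\eta\ge1$ it is increasing and has no zero. If $\eta<1$ its maximum is at $\cos^3\vartheta=\eta$ and equals $(1-\eta^{2/3})^{3/2}-\xi$. Hence it has two simple zeros if
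\begin{equation}\label{astroid}
|\xi|^{2/3}+\eta^{2/3}<1 ,
\end{equation}
a double zero in the case of equality, and no zero otherwise.

The case $\xi<0$ follows from the symmetry $(\alpha,\xi,x_i)\to(-\alpha,-\xi,-x_{4-i})$ of Eq.~(\ref{F}). For $\xi=0$ we have $\vartheta_0=0$, and the zeros on the first two arcs are the nonzero solutions of $\cos\vartheta=\eta$. We have proved the following.

$i)$ The difference $\tilde m_3^2-\tilde m_1^2$ always has exactly one stationary point, a minimum.

$ii)$ If $\xi>0$, then $\tilde m_3^2-\tilde m_2^2$ has exactly one stationary point, a minimum. When (\ref{astroid}) holds, $\tilde m_2^2-\tilde m_1^2$ has exactly two, a minimum followed at larger $A$ by a maximum. Otherwise it is strictly decreasing.

$iii)$ If $\xi<0$, then $\tilde m_2^2-\tilde m_1^2$ has exactly one stationary point, a minimum. When (\ref{astroid}) holds, $\tilde m_3^2-\tilde m_2^2$ has exactly two, a maximum followed by a minimum. Otherwise it is strictly increasing.

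$iv)$ If $\xi=0$, each adjacent difference has exactly one stationary point, a minimum, when $\eta<1$, and none when $\eta\geq1$.

In particular, \emph{there are two resonances if and only if $(\xi,\eta)$ lies inside the astroid (\ref{astroid}), and there are never more than two.} We call the 1--2 resonance the lower one ($L$) and the 2--3 resonance the higher one ($H$).

To locate these points, put $\sigma=\sin\vartheta$ at a zero of $f$. We take $\sigma\neq0$, which excludes only the 1--3 minimum at $\xi=0$. Equation (\ref{f}) gives $y=\sigma$ and $S=1+\xi/\sigma$. The identity $\eta^2=S^2(1-\sigma^2)$ then becomes
\begin{equation}\label{quartic}
(\sigma+\xi)^2(1-\sigma^2)=\eta^2\sigma^2 .
\end{equation}
Conversely, each real nonzero root gives one zero of $f$, with $\cos\vartheta=\eta\sigma/(\sigma+\xi)$.

Since $B+S=(1+\rho)(b_1+b_2/\rho)$, Eq.~(\ref{y}) implies $x=-(B+S)/(2y)$. Using $\alpha=x+y$ and Eq.~(\ref{gap}), we find the position of the stationary point and the eigenvalue difference there:
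\begin{equation}\label{Ares}
A=A_0+d\left(\sigma-\frac{1+B}{2\sigma}-\frac{\xi}{2\sigma^2}\right),
\end{equation}
\begin{equation}\label{gres}
(\tilde m_i^2-\tilde m_j^2)^2=d^2\left(\sigma^2-1+2B-\frac{2\xi}{\sigma}\right).
\end{equation}
Moreover $B^2=\xi^2+\eta^2=S^2-2S\sigma^2+\sigma^2$, so that $x^2-\frac14=S(B+S-\sigma^2)/(2\sigma^2)$ and $F'(x)-1=2\sigma^2/(B+S-\sigma^2)$. The two states share the electron content $1-1/F'(x)$ equally, and therefore
\begin{equation}\label{wres}
|\tilde U_{ei}|^2=|\tilde U_{ej}|^2=\frac{\sigma^2}{1+B+\sigma^2+\xi/\sigma}.
\end{equation}

It remains to solve (\ref{quartic}). For $\xi=0$ the resonances are at $\sigma_{L,H}=\mp\sqrt{1-\eta^2}$. For $\xi\ne0$ we use Ferrari's method and rewrite the quartic, for any $t$, as
\[
(\sigma^2+\xi\sigma+t)^2=(2t+1-\eta^2)\sigma^2+2\xi(1+t)\sigma+t^2+\xi^2 .
\]
The right side is a perfect square when
\begin{equation}\label{cubic}
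t^2(2t+1-B^2)=\xi^2\eta^2 .
\end{equation}
This cubic has exactly one positive root $t$. With $u=\sqrt{2t+1-\eta^2}=|\xi|\sqrt{1+\eta^2/t^2}$, the four roots of (\ref{quartic}) are
\begin{equation}\label{roots}
\sigma=\frac12\left[\varepsilon u-\xi\pm\sqrt{(\varepsilon u-\xi)^2-4t+\frac{4\varepsilon\xi(1+t)}{u}}\,\right],\qquad\varepsilon=\pm1 .
\end{equation}
Condition (\ref{astroid}) is equivalent to $27\xi^2\eta^2<(1-B^2)^3$, because $a^3+b^3-1+3ab$ has the sign of $a+b-1$ for $a,b\ge0$. Inside the astroid the triple angle formula then gives
\begin{equation}
t=\frac{1-B^2}{6}\Big(2\cos\frac\chi3-1\Big),\qquad
\chi=\arccos\left[\frac{54\,\xi^2\eta^2}{(1-B^2)^3}-1\right].
\end{equation}

The roots are identified by the signs of $\sigma$ and of $S=1+\xi/\sigma$, the latter being negative only on the 1--3 arc. Denote the 1--3 minimum by $\sigma_{13}$ and the maximum by $\sigma_*$. Inside the astroid,
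\begin{equation}\label{order}
\begin{array}{ll}
\sigma_L<\sigma_*<-\xi<\sigma_{13}<0<\sigma_H&\quad(\xi>0),\\
\sigma_L<0<\sigma_{13}<-\xi<\sigma_*<\sigma_H&\quad(\xi<0).
\end{array}
\end{equation}
The lower resonance is thus the smallest root and the higher resonance the largest. When only one resonance exists, it is the unique root with the sign of $\xi$.

\section{MIXING ANGLES IN MATTER}

The angles in matter are defined by $\sin^2\tilde\phi=w_3$, $\tan^2\tilde\omega=w_2/w_1$ and $\tan\tilde\psi=|\tilde U_{\mu3}/\tilde U_{\tau3}|$. Throughout this section $x=x_3$ and $g=x_2-x_1$, so that $\rho$ increases from $0$ to $1$ with $A$.

For $x>\frac12$ the derivative $F'$ decreases from $\infty$ to $1$. Hence $\tilde\phi$ increases from $0$ to $\pi/2$, as also follows from Ref.~\cite{XZZ}. It equals $\pi/4$ at $A=A_0+dF(x)$, where $x$ is the only root of the quartic equation $F'(x)=2$ with $x>\frac12$. For a normal spectrum this is the point that Ref.~\cite{Parke} takes as the atmospheric resonance. It always lies strictly above the 2--3 minimum, where $w_3=w_2<\frac12$.

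The part of $\tilde\nu_3$ orthogonal to $\nu_e$ is proportional to $\sin(\frac\pi4+\frac\vartheta2)f_1+\cos(\frac\pi4+\frac\vartheta2)f_2$. In terms of the muon components $f_{j\mu}$ of $f_j$ in the original flavor basis,
\begin{equation}
-\cos2\tilde\psi=\left(|f_{1\mu}|^2-|f_{2\mu}|^2\right)\sin\vartheta+2\,{\rm Re}(f_{1\mu}f_{2\mu}^*)\cos\vartheta .
\end{equation}
The range of $\vartheta$ is shorter than $\pi$. Therefore $\tilde\psi$ is either constant or has at most one extremum.

For $\tilde\omega$ we start from the relation $dw_i/d\alpha=2w_i\sum_{j\ne i}w_j/(x_i-x_j)$ of perturbation theory \cite{CK,XZZ}. It gives
\[
\frac{d\ln\tan^2\tilde\omega}{d\alpha}=2\left[\frac{w_1+w_2}{g}-\frac{w_3\,g}{(x-x_1)(x-x_2)}\right].
\]
Here $(x-x_1)(x-x_2)=p'(x)=(x^2-\frac14)F'(x)$ and $w_3=1/F'(x)$. With Eq.~(\ref{y}) we get
\begin{equation}
\frac{d\ln\tan^2\tilde\omega}{d\alpha}=\frac{2K}{g\,(x^2-\frac14)F'(x)^2},\qquad K=SF'(x)-g^2 .
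\end{equation}
Inserting (\ref{y}), (\ref{gap}) and $x^2-\frac14=\rho/(1-\rho)^2$, we find
\begin{equation}
K=3S-1-2B-(1-\rho)^3\Big(b_1^2-\frac{b_2^2}{\rho^3}\Big).
\end{equation}
Its derivative factorizes:
\begin{equation}
\frac{dK}{d\rho}=3\Big(b_1-\frac{b_2}{\rho^2}\Big)\left[1+(1-\rho)^2\Big(b_1+\frac{b_2}{\rho^2}\Big)\right].
\end{equation}
Now $K\to+\infty$ as $\rho\to0$, and $K=B-1$ at $\rho=1$. If $\xi\le0$, $K$ decreases on the whole interval. If $\xi>0$, it decreases until $\rho=\sqrt{b_2/b_1}$ and then increases. At that point $S=\eta$, $y=-\xi$ and $(1-\rho)^2/\rho=2B/\eta-2$, so the minimum value of $K$ is
\begin{equation}
K_0=\eta-(1+B-\eta)^2 .
\end{equation}

The angle $\tilde\omega$ tends to $0$ as $A\to-\infty$. It tends to $\arctan\sqrt{b_2/b_1}$ as $A\to+\infty$, since then $\alpha^2w_j\to b_j$ for $j=1,2$. The sign of $K$ fixes its behavior in between. It has a single maximum if $B<1$, or if $B=1$ and $\xi>0$. It has a maximum followed by a minimum if $B>1$, $\xi>0$ and $K_0<0$. In all other cases it is strictly increasing.

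A peak (local maximum) of $\sin^22\tilde\omega$ is a point with $\tilde\omega=\pi/4$, a maximum of $\tilde\omega$ below $\pi/4$, or a minimum of $\tilde\omega$ above $\pi/4$. By Eq.~(\ref{w}), $\tilde\omega-\pi/4$ has the sign of $dg/dA$, which was determined in Sec.~II. Note also that (\ref{astroid}) implies $B<1$. Combining these facts, we obtain all the peaks.

$i)$ If $\xi<0$, or if $\xi=0$ and $\eta<1$, then $\tilde\omega$ crosses $\pi/4$ once and stays above it, and it has no minimum. There is exactly one peak, at the lower resonance.

$ii)$ If $\xi>0$ and (\ref{astroid}) holds, then $\tilde\omega$ rises through $\pi/4$, reaches its only maximum, and falls through $\pi/4$ again. There are exactly two peaks, both of unit height. The first is the lower resonance. The second is the maximum of $\tilde m_2^2-\tilde m_1^2$, given by Eq.~(\ref{Ares}) with $\sigma=\sigma_*$.

$iii)$ If $\xi>0$ and (\ref{astroid}) fails, then $\tilde\omega\le\pi/4$ everywhere and there is no lower resonance. There is nevertheless one peak if $K_0<0$, and none otherwise. Outside the astroid its height is less than one.

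$iv)$ If $\xi=0$ and $\eta\ge1$, there is no peak.

\section{ANALYSIS OF THE RESULTS}

All numbers in this section come from direct substitution in the formulas above. Consider first the example of Ref.~\cite{ABG}, with $m_3^2=5m_2^2=25m_1^2$, $\sin^2\phi=5\times10^{-4}$ and $\sin^2\omega\cos^2\phi=5\times10^{-2}$. Equation (\ref{Bxi}) gives $\xi\simeq1.17\times10^{-3}$ and $\eta\simeq2.27\times10^{-3}$, so this is case $ii)$ of Sec.~III. In units of $m_1^2$, the resonances are at $A\simeq3.60$ and $A\simeq23.74$, and the second peak is at $A\simeq55$.

At the second peak the two levels are locally \emph{farthest apart}. The improved criterion of Ref.~\cite{ABG} asks for $\cos\tilde\phi\cos\tilde\omega=\cos\tilde\phi\sin\tilde\omega$ at the lower resonance. This is the condition $w_1=w_2$, which also holds at the second peak, so it does not remove the ambiguity. The ordering (\ref{order}) does remove it.

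The exact positions are easy to expand. For fixed $|\xi|<1$ and small $\eta$, Eq.~(\ref{quartic}) gives $\sigma_{L,H}=\mp[1-\eta^2/(2(1\mp\xi)^2)]+O(\eta^4)$. Hence
\begin{align}
A_L&=A_0+d\left[-\frac12+b_2+\frac{(3+B-2\xi)\,\eta^2}{4(1-\xi)^2}+O(\eta^4)\right],\label{AL}\\
A_H&=A_0+d\left[\frac12-b_1-\frac{(3+B+2\xi)\,\eta^2}{4(1+\xi)^2}+O(\eta^4)\right].
\end{align}
Take the normal ordering inputs of Ref.~\cite{Parke}: $\sin^2\phi=0.022$, $\sin^2\omega=0.32$ and $\Delta/\Delta_e=0.03$. Then $\xi\simeq-0.0228$ and $\eta\simeq0.0044$. Equation (\ref{AL}) gives $A_L/\Delta-\cos2\omega/\cos^2\phi\simeq9.7\times10^{-5}$, which is the value found numerically in that reference. These parameters lie well inside the astroid and have $\xi<0$. Thus $\sin^22\tilde\omega$ has a single peak, and the extra stationary point belongs to the other pair. It is a maximum of $\tilde m_3^2-\tilde m_2^2$ for antineutrinos, at $A\simeq-3.0\,\Delta$.

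For large mixing the resonances can disappear. Let the squared masses be equally spaced, with $|U_{e1}|^2=|U_{e3}|^2=v<\frac12$. Equation (\ref{Bxi}) gives $\xi=0$ and $\eta=v/(2-4v)$. For $v\ge\frac25$ neither adjacent difference has a minimum, for neutrinos or for antineutrinos. This cannot happen with two families.

We turn to the stationary phases, which depend on the basis. In the basis (\ref{arrow}), where the two levels that do not feel the potential are decoupled from each other, they are at $\alpha=\mp\frac12$. At a resonance $\alpha=x+\sigma$ with $|\sigma|<1$, where $x>\frac12$ for the lower resonance and $x<-\frac12$ for the higher one. Consequently, for all parameters,
\begin{equation}
A_L>A_0-\frac d2,\qquad A_H<A_0+\frac d2 ,
\end{equation}
and a resonance never coincides with its stationary phase in this basis. The rotated basis used in Ref.~\cite{ABG} for the higher resonance is that of Eq.~(\ref{M}). It puts the stationary phase at $A=\Delta_e\cos2\phi$, which is $23.78$ in the example above, against the true position $23.74$. That coincidence is therefore only approximate.

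A resonance is also not necessary for nonadiabatic transitions. If $A$ varies linearly in time over the whole real axis, (\ref{arrow}) is the model solved exactly by Demkov and Osherov \cite{DO}. Its transition probabilities depend only on the two Landau--Zener factors $\exp[-\pi b_jd^2/(E|\dot A|)]$. Decreasing $d$ at fixed couplings $b_jd^2$ takes the system out of the astroid and removes at least one resonance, but leaves these probabilities unchanged.

Finally, the reduction to (\ref{arrow}) uses only the fact that the potential has rank one. Section II therefore also applies to any nonstandard potential that acts on a single combination of flavors, with $d$, $A_0$ and $b_j$ computed for that combination.

\section{MORE THAN THREE NEUTRINOS}

Consider $N=n+1$ neutrinos with distinct masses and a potential acting on one flavor, which mixes with every mass eigenstate. As in Sec.~II, the eigenvalues $x_1<\mu_1<x_2<\dots<\mu_n<x_N$ are the roots of
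\begin{equation}
p(x)=q(x)[F(x)-\alpha],\qquad q(x)=\prod_{j=1}^n(x-\mu_j),\qquad F(x)=x-\sum_{j=1}^n\frac{b_j}{x-\mu_j},
\end{equation}
with $b_j>0$. Their slopes are $w_i=1/F'(x_i)=q(x_i)/p'(x_i)$. The stationary points of all the differences $x_i-x_j$, counted with multiplicity, are the real zeros of
\begin{equation}
R(\alpha)=\prod_{i<j}(w_i-w_j)(x_i-x_j)^{2N-3}.
\end{equation}

We first show that $R$ is a polynomial, using symmetric functions as Ref.~\cite{Parke} does for the discriminant. Put $V=\prod_{i<j}(x_i-x_j)$. The denominators $p'(x_i)p'(x_j)$ of the factors $w_i-w_j$ multiply to $\pm V^{2N-2}$. Each numerator $q(x_i)p'(x_j)-q(x_j)p'(x_i)$ is divisible by $x_i-x_j$. Hence $R$ is a polynomial in the $x_i$ and $\mu_j$. It is symmetric in the $x_i$ because $2N-3$ is odd, and so it is a polynomial in $\alpha$, $b_j$ and $\mu_j$.

As $\alpha\to+\infty$ we have $x_N/\alpha\to1$ and $w_N\to1$, while $x_j\to\mu_j$ and $\alpha^2w_j\to b_j$ for $j\le n$. Since $n(2N-3)-n(n-1)=n^2$,
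\begin{equation}\label{lead}
R(\alpha)=\alpha^{n^2}\prod_{i<j\le n}(b_i-b_j)(\mu_i-\mu_j)^{2N-3}+\mbox{lower powers}.
\end{equation}
The polynomial $R$ cannot vanish identically. Indeed, $w_i\equiv w_j$ would give $F(x+c)\equiv F(x)$ for some $c\neq0$, whereas $F(x)-x\to0$ at infinity. There are therefore at most $n^2$ stationary points.

Suppose from now on that the $b_j$ are distinct. By (\ref{lead}), the number of stationary points has the parity of $n$. Put $b_0=b_N=\infty$. Then $w_i-w_j$ has the sign of $b_i-b_j$ as $\alpha\to+\infty$. It has the sign of $b_{i-1}-b_{j-1}$ as $\alpha\to-\infty$, where $x_i\to\mu_{i-1}$ for $i\geq 2$.

Fix $l$ with $1\le l\le n$. The sequence $b_i-b_{i+l}$, $i=0,\dots,N-l$, starts positive and ends negative. For some $i$, therefore, $b_{i-1}>b_{i-1+l}$ and $b_i<b_{i+l}$. The difference $x_{i+l}-x_i$ then decreases near $-\infty$ and increases near $+\infty$, so it has a minimum. This gives at least $n$ stationary points, and $l=1$ gives at least one resonance.

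To see which numbers occur, we add levels one at a time, starting from a single level with $R=1$. Suppose that a system of $m$ levels has been built, that the real zeros of its polynomial $R_m$ are simple, and that its $b_j$ differ pairwise by a factor greater than $2$. Choose $\alpha_0$ beyond these zeros, and so large that the slopes $w_i(\alpha_0)$ also differ pairwise by a factor greater than $2$. Given $r\in\{0,\dots,m-1\}$, let $x_a$ be the level whose slope $w=w_a(\alpha_0)$ exceeds exactly $r$ of the others. Add to $F$ a pole at $\mu=x_a(\alpha_0)$ with a small coefficient $b=\delta^2$.

At $\delta=0$ the new level is $x=\mu$ and has slope zero. In terms of the old system,
\[
R_{m+1}=\pm R_m\,V^2\prod_iw_i\,\prod_i(\mu-x_i)^{2m-1}.
\]
Here $V^2\prod_iw_i=\pm\prod_iq(x_i)=\pm\prod_jp(\mu_j)$ is a nonzero constant, and $\prod_i(\mu-x_i)=p(\mu)=q(\mu)(\alpha_0-\alpha)$. Thus $R_{m+1}$ is a nonzero multiple of $R_m(\alpha)(\alpha-\alpha_0)^{2m-1}$, which has the full degree $m^2$. For small $\delta$ the old real zeros stay real and simple, the old nonreal zeros stay nonreal, and the remaining $2m-1$ zeros lie near $\alpha_0$.

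To find these last zeros, put $\alpha=\alpha_0+\delta z$ and $x=\mu+\delta\zeta$. As $\delta\to0$ the secular equation becomes $\zeta/w-1/\zeta=z$. The two levels near $\mu$ have
\[
\zeta_\pm=\frac w2(z\pm\Omega),\qquad w_\pm=\frac w2\Big(1\pm\frac z\Omega\Big),\qquad \Omega=\sqrt{z^2+\frac4w},
\]
and the other levels and slopes tend to their old values at $\alpha_0$. Up to a nonzero constant,
\begin{align}
\delta^{1-2m}R_{m+1}(\alpha_0+\delta z)&\to z\,\Omega^{2m-2}\prod_{i\ne a}(w_i-w_+)(w_i-w_-)\nonumber\\
&=z\prod_{i\ne a}\left[w_i(w_i-w)z^2+\frac4w\Big(w_i-\frac w2\Big)^2\right].
\end{align}
These are polynomials of bounded degree, so their convergence for real $z$ implies locally uniform convergence for complex $z$.

The limit has degree $2m-1$. A factor with $w_i>w$ has two imaginary zeros. Each of the $r$ other factors has $w_i<w/2$ and two real nonzero zeros. These are all distinct, because $(w/2-w_i)^2/[w_i(w-w_i)]$ is strictly decreasing for $0<w_i<w/2$. By Hurwitz's theorem and the reality of $R_{m+1}$, the new level adds exactly $1+2r$ simple real zeros when $\delta$ is small. The hypothesis on the $b_j$ is also preserved. Since $r$ can be chosen freely at each of the steps $m=1,\dots,n$, we conclude:

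\emph{For distinct $b_j$, the possible numbers of stationary points of the eigenvalue differences of $N$ neutrinos are exactly $N-1,\,N+1,\dots,(N-1)^2$. The upper bound holds for all $b_j$.}

For $N=3$ these are the two and four real roots of Eq.~(\ref{quartic}). One conclusion of Sec.~II fails already for $N=4$, where the same pair of levels can resonate twice. Take $\mu_j=(-1,0,1)$ and $b_j=(3,\frac94,3)$. Then $F$ is odd, $F(\frac12)=0$ and $F''(\frac12)=\frac{92}9$. Since $d^2x_i/d\alpha^2=-F''/F'^3$, the even function $x_3-x_2$ has a strict local maximum at $\alpha=0$, of value $1$. It also tends to $1$ as $\alpha\to\pm\infty$, so it has a minimum on each side.

We have not determined the largest number of resonances, as opposed to stationary points, for $N\geq4$. Sterile neutrinos in ordinary matter, for which the potential generally has rank two, are not covered by this section.

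\section{Conclusions}

The resonances of three neutrinos in matter are given exactly by Eq.~(\ref{Ares}), with $\sigma$ a root of the quartic (\ref{quartic}). The same root gives the minimal splitting and the electron content at resonance. The two numbers $\xi$ and $\eta$ decide how many resonances exist and how many peaks $\sin^22\tilde\omega$ has. The familiar pair of resonances is present precisely inside the astroid $|\xi|^{2/3}+\eta^{2/3}<1$. There, unless $\xi=0$, it is always accompanied by one maximum of an eigenvalue difference, which for $\xi>0$ is the second peak of Ref.~\cite{ABG}. Elsewhere at least one resonance is absent, although level transitions persist. The minimum of an eigenvalue difference is thus an unambiguous definition of a resonance, but it does not identify every region in which transitions take place.

\end{document}
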